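\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T^3}
\newcommand{\ep}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\res}{\mathrm{res}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{\textbf{Homogenisation of the compressible Navier--Stokes equations in critically perforated domains: the Mach number threshold for Brinkman's law}}
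\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study finite-energy weak solutions of the isentropic compressible Navier--Stokes equations in a three-dimensional periodic box perforated by balls of radius $\ep^3$ at mutual distance $\ep$. For an incompressible fluid this critical size produces Brinkman's friction term. We show that, if the adiabatic exponent satisfies $\gamma\ge3$ and the Mach number is $o(\ep^{3/2})$, then solutions with ill-prepared data converge, globally in time and up to subsequences, to a weak solution of the incompressible Navier--Stokes--Brinkman system. For $\gamma>3$ this threshold is sharp. For $\gamma>6$ we also prove that Brinkman's law fails at fixed Mach number.
\end{abstract}

\section{Introduction}

This paper concerns the effect of many small solid obstacles on a viscous compressible fluid. Suppose that balls of radius $\ep^\alpha$ are placed at mutual distance $\ep$. For an incompressible fluid the limit $\ep\to0$ is governed by Darcy's law if $\alpha<3$, while the obstacles leave no trace if $\alpha>3$. In the critical case $\alpha=3$ their Stokes drags add up to a friction term in the momentum equation; this is Brinkman's law. For compressible fluids the critical case has remained open, unless the Mach number tends to zero rapidly. We show that Brinkman's law, which is the natural guess, is false at fixed Mach number, and we determine how small the Mach number must be for it to hold.

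Our starting point is the strategy used by S\"uli and Wr\'oblewska-Kami\'nska \cite{SW} for the incompressible limit of polymeric fluids, which goes back to Lions and Masmoudi \cite{LM} and to Feireisl and Novotn\'y \cite{FN}. One splits the density into essential and residual parts, reduces the acoustic waves to finitely many modes, and observes that their contribution to the convective term is a gradient. We combine this with oscillating test functions of the type introduced by Cioranescu and Murat \cite{CM} and Allaire \cite{A}. The new ingredient is an identity for the pressure at the scale of the holes, Lemma~\ref{L:p}, which yields both the positive and the negative result. It localises the pressure estimates of Lions \cite{L} and of Feireisl and Petzeltov\'a \cite{FP}.

The three incompressible regimes were established by Allaire \cite{A} for steady flows; the unsteady critical case is treated by Feireisl, Namlyeyeva and Ne\v casov\'a \cite{FNN}. For compressible fluids, Masmoudi \cite{M} derived Darcy's law when $\alpha=1$. The range $1<\alpha<3$ was studied by H\"ofer, Kowalczyk and Schwarzacher \cite{HKS} at low Mach number, and by H\"ofer, Ne\v casov\'a and Oschmann \cite{HNO} without that restriction. That sufficiently small holes have no effect was proved by Feireisl and Lu \cite{FL} and by Diening, Feireisl and Lu \cite{DFL} for steady flows, and by Lu and Schwarzacher \cite{LS} for unsteady flows with $\gamma>6$. Two works are closest to ours. Bella and Oschmann \cite{BO} obtained the incompressible Brinkman system in the critical case for steady flows whose Mach number is bounded by a high power of $\ep$. Bella, Lemming, Marziani and Oschmann \cite{BLMO} treated unsteady flows at sufficiently low Mach number, in more general geometries than ours, provided that the limiting system has a strong solution.

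We know of no earlier result in the critical case that covers fixed Mach number, identifies a threshold, or gives convergence for all time from large ill-prepared data. The rest of this section describes the model and states the main theorem. The proof occupies Section~\ref{sec2}, and Section~\ref{sec3} discusses what remains open.

\subsection{Dimensionless form of the system}

Let $\T=\R^3/\Z^3$, let $1/\ep\ge4$ be an integer, and put
\[
a:=\ep^3 .
\]
We denote by $x_k$ the $a^{-1}$ points of $\ep\Z^3/\Z^3$, and by $d(x)$ the distance from $x$ to the nearest of them. The fluid occupies $\Omega_\ep:=\{d>a\}$. Its density $\rho_\ep$ and velocity $u_\ep$ satisfy
\begin{equation}\label{NS}\tag{NS$_\ep$}
\begin{aligned}
\partial_t\rho+\dv(\rho u)&=0&&\text{in }(0,T)\times\Omega_\ep,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+m^{-2}\nabla\rho^\gamma&=\mu\Delta u+\lambda\nabla\dv u&&\text{in }(0,T)\times\Omega_\ep,\\
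u&=0&&\text{on }(0,T)\times\partial\Omega_\ep,
\end{aligned}
\end{equation}
with initial data $\rho_{0,\ep}$ and $\rho_{0,\ep}u_{0,\ep}$. Here $m=m_\ep\in(0,1]$ is the Mach number, and the viscosities $\mu>0$ and $\lambda\ge\mu/3$ are fixed. In the holes we set $\rho_\ep=1$ and $u_\ep=0$. Throughout the paper we assume that
\begin{equation}\label{H}
\gamma>\tfrac32\qquad\text{and}\qquad m^2\ep^{\gamma-6}\to0 .
\end{equation}
The second condition is automatic if $\gamma>6$, and also if $\gamma\ge3$ and $m=o(\ep^{3/2})$.

The candidates for the limit are the systems
\begin{equation}\label{B}
\begin{aligned}
\partial_tr+\dv(rU)&=0,\\
\partial_t(rU)+\dv(rU\otimes U)+\nabla\Pi+\kappa U&=\mu\Delta U+\lambda\nabla\dv U
\end{aligned}
\qquad\text{in }(0,T)\times\T,
\end{equation}
with a constant $\kappa$, in one of the following two cases:
\begin{itemize}
\item[(I)] $m\to0$, $r\equiv1$, and $\Pi$ is an unknown pressure;
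\item[(C)] $m$ is independent of $\ep$, $r>0$, and $\Pi=m^{-2}r^\gamma$.
\end{itemize}
The Stokes drag on one ball is $6\pi\mu aU$, and there are $a^{-1}$ balls. \emph{Brinkman's law} is therefore the assertion that the limit solves \eqref{B} with $\kappa=6\pi\mu$.

\begin{remark}
The Stokes flow past a ball of radius $a$ requires pressure variations of order $1/a$, and these change the density by an amount of order $m^2/a$. This explains the threshold $m^2\sim\ep^3$ below.
\end{remark}

\subsection{Main result}

Integrals without a domain are taken over $\T$, and double integrals over $(0,T)\times\T$. We write $H$ for the Helmholtz projection on $\T$, and we set $p_0:=2\gamma/(\gamma+1)>6/5$ and
\begin{gather*}
\cA(u,v):=\int\big(\mu\nabla u:\nabla v+\lambda\dv u\,\dv v\big),\qquad
h(s|r):=\frac{s^\gamma-r^\gamma-\gamma r^{\gamma-1}(s-r)}{\gamma-1},\\
\cE(\rho,u|r,U):=\int\Big(\frac12\rho|u-U|^2+\frac{h(\rho|r)}{m^2}\Big),\qquad
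E_\ep(t):=\cE(\rho_\ep,u_\ep|1,0)(t).
\end{gather*}
At $t=0$ these functionals are evaluated on the initial data.

\begin{definition}\label{D1}
A pair $(\rho_\ep,u_\ep)$ is a weak solution of \eqref{NS} if the following hold.
\begin{itemize}
\item[1)] We have $0\le\rho_\ep\in C_w([0,T];L^\gamma)\cap L^{\gamma+\vartheta}((0,T)\times\T)$ for some $\vartheta>0$. The velocity $u_\ep\in L^2(0,T;H^1)$ vanishes in the holes, $\rho_\ep u_\ep\in C_w([0,T];L^{p_0})$, and the initial data are attained.
\item[2)] The continuity equation holds in $\mathcal D'((0,T)\times\T)$, and so does
\begin{equation}\label{ren}
\partial_tb(\rho_\ep)+\dv(b(\rho_\ep)u_\ep)+\big(\rho_\ep b'(\rho_\ep)-b(\rho_\ep)\big)\dv u_\ep=0
\end{equation}
for every $b\in C^1([0,\infty))$ such that $b(s)$ and $sb'(s)$ are bounded.
\item[3)] The momentum equation holds in $\mathcal D'((0,T)\times\Omega_\ep)$.
\item[4)] For a.e. $\tau\in(0,T)$,
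\begin{equation}\label{EI}
E_\ep(\tau)+\int_0^\tau\cA(u_\ep,u_\ep)\,dt\le E_\ep(0).
\end{equation}
\end{itemize}
\end{definition}

\begin{definition}[Weak solution of the incompressible Brinkman system]\label{D2}
A divergence-free field $U\in C_w([0,T];L^2)\cap L^2(0,T;H^1)$ is a weak solution if
\[
\iint\big(U\cdot\partial_t\varphi+U\otimes U:\nabla\varphi-\mu\nabla U:\nabla\varphi-6\pi\mu\,U\cdot\varphi\big)=-\int U(0)\cdot\varphi(0)
\]
for all divergence-free $\varphi\in C_c^\infty([0,T)\times\T)^3$. It is a Leray--Hopf solution if, in addition, for a.e. $\tau$,
\[
\tfrac12\|U(\tau)\|_{L^2}^2+\mu\int_0^\tau\big(\|\nabla U\|_{L^2}^2+6\pi\|U\|_{L^2}^2\big)\,dt\le\tfrac12\|U(0)\|_{L^2}^2 .
\]
\end{definition}

\begin{theorem}[Main theorem]\label{T}
Assume \eqref{H}, and let $(\rho_\ep,u_\ep)$ be weak solutions of \eqref{NS}.
\begin{itemize}
\item[\rm(i)] Suppose that $m^2/\ep^3\to0$, that $\sup_\ep E_\ep(0)<\infty$, and that $\rho_{0,\ep}u_{0,\ep}\weak U_0$ in $L^{p_0}$. Then, along a subsequence,
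\[
\rho_\ep\to1\ \text{ in }L^\infty(0,T;L^{\min\{2,\gamma\}}),\qquad u_\ep\weak U\ \text{ in }L^2(0,T;H^1),
\]
where $U$ is a weak solution in the sense of Definition~\ref{D2} with $U(0)=H[U_0]$. If $E_\ep(0)\to\frac12\|H[U_0]\|_{L^2}^2$, then $U$ is a Leray--Hopf solution.
\item[\rm(ii)] Suppose that $\liminf m^2/\ep^3>0$. Let $(r,U)$ be a smooth solution of \eqref{B} on $[0,T]\times\T$, in case {\rm(I)} or {\rm(C)}, with $U\not\equiv0$ and
\begin{equation}\label{wp}
\cE(\rho_{0,\ep},u_{0,\ep}|r(0),U(0))\to0 .
\end{equation}
If $(\rho_\ep,u_\ep)\to(r,U)$ in the sense of distributions along some subsequence, then
\[
4\pi\mu\le\kappa<6\pi\mu .
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{C}
Let $\gamma>6$. Let $(r,U)$ be a smooth solution of \eqref{B} on $[0,T]\times\T$ with $\kappa=6\pi\mu$ and $U\not\equiv0$, and assume \eqref{wp}.
\begin{itemize}
\item[\rm(a)] In case {\rm(C)}, no subsequence of $(\rho_\ep,u_\ep)$ converges to $(r,U)$ in the sense of distributions.
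\item[\rm(b)] In case {\rm(I)}, $u_\ep\weak U$ in $L^2(0,T;H^1)$ if and only if $m=o(\ep^{3/2})$.
\end{itemize}
Assertion {\rm(b)} also holds for $3<\gamma\le6$, for Mach numbers that satisfy \eqref{H}.
\end{corollary}

The corollary follows from the theorem and from the classical weak--strong uniqueness of Leray--Hopf solutions, whose proof is unaffected by the friction term. Smooth solutions of \eqref{B} exist for a short time for all smooth data, and \eqref{wp} holds if the same data are used on $\Omega_\ep$. Thus, for $\gamma>6$ and fixed Mach number, Brinkman's law fails for every smooth datum with positive density and nonzero velocity, however short the time interval.

\section{Proof of the main result}\label{sec2}

We drop the subscript $\ep$ from $\rho$ and $u$, write $\|\cdot\|_p$ for the norm of $L^p(\T)$, and do not relabel subsequences. Constants are independent of $\ep$. In both parts of the theorem $E_\ep(0)$ is bounded.

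We begin with two known results. The first is due to Lions \cite{L} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}; see \cite{FP} for the integrability of the pressure. The construction, written there for smooth bounded domains, applies to $\Omega_\ep$ as well. The second is Bogovski\u\i's theorem, in the form given in \cite[Theorem 10.11]{FN}.

\begin{proposition}\label{P}
{\rm(a)} For $\gamma>3/2$ and initial data of finite energy, \eqref{NS} has a weak solution.

{\rm(b)} Let $A\subset\R^3$ be a spherical shell. There is a linear operator $\cB$ that maps functions $f\in L^p(A)$ of mean zero to $W^{1,p}_0(A)^3$, for every $p\in(1,\infty)$, such that $\dv\cB f=f$ and $\|\nabla\cB f\|_{L^p}\le C\|f\|_{L^p}$. It extends to divergences of compactly supported fields $F\in L^p(A)^3$, and $\|\cB\dv F\|_{L^p}\le C\|F\|_{L^p}$.
\end{proposition}

The constants in (b) are invariant under translations and dilations of $A$.

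\subsection{Uniform estimates}

As in \cite{FN,SW}, we write $[f]_\ess:=f\,1_{\{1/2\le\rho\le2\}}$ and $[f]_\res:=f-[f]_\ess$. The energy inequality \eqref{EI} gives
\begin{equation}\label{ue1}
\begin{gathered}
\|\sqrt\rho\,u\|_{L^\infty L^2}+\|\nabla u\|_{L^2L^2}\le C,\\
\|[\rho-1]_\ess\|_{L^\infty L^2}^2+\|[1+\rho^\gamma]_\res\|_{L^\infty L^1}\le Cm^2 .
\end{gathered}
\end{equation}
Hence $V:=\rho u$ is bounded in $L^\infty(0,T;L^{p_0})$, and
\begin{equation}\label{ue2}
\|\rho^\gamma-1\|_{L^\infty L^1}\le Cm,\qquad \|[\rho]_\res\|_{L^\infty L^\gamma}\le Cm^{2/\gamma}.
\end{equation}

Let $v\in H^1$ vanish in the holes. Integration along rays issuing from $x_k$ shows that, for $a\le\ell\le\ep$,
\[
\int_{B(x_k,\ell)}|v|^2\le\frac{\ell^3}{3a}\int_{B(x_k,\ell)}|\nabla v|^2 .
\]
The choice $\ell=\ep$ gives $\|v\|_{H^1}\le C\|\nabla v\|_2$, so $u$ is bounded in $L^2(0,T;H^1)$. The choice $\ell=La$, with $L$ fixed, and Sobolev's inequality give
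\begin{equation}\label{poinc}
a^{-1}\|v\|_{L^2(B(x_k,La))}+\|v\|_{L^6(B(x_k,La))}\le C_L\|\nabla v\|_{L^2(B(x_k,La))}.
\end{equation}

Define $p_1>3/2$ by $1/p_1=2/3-1/\gamma$. By H\"older's inequality and \eqref{ue2}, every function $F$ satisfies
\begin{equation}\label{conv}
\iint\rho|u|^2|F|\le C\big(\|F\|_{L^\infty L^{3/2}}+m^{2/\gamma}\|F\|_{L^\infty L^{p_1}}\big).
\end{equation}
Assumption \eqref{H} says precisely that
\begin{equation}\label{H2}
m^{2/\gamma}a^{2/p_1}=o(a).
\end{equation}
Finally, let $g:=a\,d^{-2}\,1_{\{a<d<\ep/2\}}$. A direct calculation gives $\|g\|_p\le C_pa^{2/p-1}$ for $p>3/2$. Therefore
\begin{equation}\label{g}
\|g\|_2\le C,\qquad\|g\|_p\to0\ \text{ for }p<2,\qquad\iint\rho|u|^2g\to0 .
\end{equation}

\subsection{Test functions adapted to the holes}

Let $f_0(s):=\frac3{4s}-\frac1{4s^3}$ for $s\ge1$ and $f_0(s):=\frac12$ for $s\le1$. This function is of class $C^{1,1}$. The Stokes flow past the unit ball with velocity $\xi\in\R^3$ at infinity is
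\[
w_\xi(y)=\xi-\curl\big(f_0(|y|)\,\xi\times y\big),\qquad q_\xi(y)=-\frac{3\,\xi\cdot y}{2|y|^3}.
\]
It satisfies $\Delta w_\xi=\nabla q_\xi$ for $|y|>1$ and $w_\xi=0$ for $|y|\le1$. On the unit sphere, with $n=y$, we have $\partial_nw_\xi-q_\xi n=\frac32\xi$. We fix a smooth function $\chi$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

\begin{lemma}\label{L:R}
For $\varphi\in C^\infty(\T)^3$ there are a Lipschitz field $R_\ep\varphi$, vanishing in the holes, and a function $Q_\ep\varphi$, both linear in $\varphi$, with the following properties. The constants depend only on $\|\varphi\|_{C^3}$, $\mu$ and $\lambda$.
\begin{itemize}
\item[\rm(a)] $|R_\ep\varphi-\varphi|\le C\min\{1,a/d\}$, and $|\nabla(R_\ep\varphi-\varphi)|+|Q_\ep\varphi|\le Cg$ in $\Omega_\ep$.
\item[\rm(b)] $|\dv(R_\ep\varphi-\varphi)|\le C1_{\{d\le2a\}}$, and $\dv R_\ep\varphi=0$ if $\dv\varphi=0$.
\item[\rm(c)] If $a<|x-x_k|<\ep/4$ and $y=(x-x_k)/a$, then
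\[
R_\ep\varphi=w_{\varphi(x_k)}(y)+O(d),\qquad Q_\ep\varphi=a^{-1}q_{\varphi(x_k)}(y).
\]
\item[\rm(d)] For every $v\in H^1(\T)^3$ that vanishes in the holes,
\begin{equation}\label{key}
\cA(R_\ep\varphi,v)=\cA(\varphi,v)+6\pi\mu\int\varphi\cdot v+\mu\int Q_\ep\varphi\,\dv v+O(\ep)\|v\|_{H^1}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
We work in the cube of side $\ep$ centred at $x_k$, and write $z=x-x_k$ and $\xi=\varphi(x_k)$. Define
\[
Z:=\curl\big(\chi(4d/\ep)f_0(d/a)\,\xi\times z\big),\qquad
Q_\ep\varphi:=\chi(4d/\ep)\,a^{-1}q_\xi(z/a)\,1_{\{d>a\}} .
\]
Poincar\'e's homotopy formula reads $\varphi-\xi=\curl Y_1+Y_2$, where
\[
Y_1:=\int_0^1s\,\big(\varphi(x_k+sz)-\xi\big)\times z\,ds,\qquad
Y_2:=z\int_0^1s^2\dv\varphi(x_k+sz)\,ds .
\]
Put
\[
Y:=\curl\big(\chi(d/a)Y_1\big)+\chi(d/a)Y_2,\qquad R_\ep\varphi:=\varphi-Z-Y .
\]
In the hole we have $Z=\xi$ and $Y=\varphi-\xi$, so $R_\ep\varphi=0$ there. The field $Y$ is supported in $\{d\le2a\}$ and satisfies $|Y|\le Ca$ and $|\nabla Y|\le C$. It is divergence-free if $\varphi$ is. Since $\dv Z=0$, assertions (a)--(c) follow.

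In $\Omega_\ep$ let $G:=\Delta Z+\nabla Q_\ep\varphi$. This field is supported in $\{\ep/4\le d\le\ep/2\}$, and $|G|\le Ca\ep^{-3}=C$. By the divergence theorem its integral over the cube is
\[
a\int_{|y|=1}(\partial_nw_\xi-q_\xi n)\,dS=6\pi\ep^3\xi .
\]
Thus $G-6\pi\varphi$ is bounded and has mean value $O(\ep)$ on each cube. Poincar\'e's inequality on the cubes now gives
\[
-\int\nabla Z:\nabla v-\int Q_\ep\varphi\,\dv v=\int G\cdot v=6\pi\int\varphi\cdot v+O(\ep)\|v\|_{H^1}.
\]
As $\|\nabla Y\|_2\le Ca$, this proves (d).
\end{proof}

If $\varphi$ depends on time, we apply the lemma at each time. By (a), $R_\ep\varphi\to\varphi$ weakly in $H^1$ and strongly in $L^p$ for all $p<\infty$. We take $v=R_\ep\varphi$ in \eqref{key} and use (b) and \eqref{g} to find
\begin{equation}\label{cap}
\cA(R_\ep\varphi,R_\ep\varphi)\to\cA(\varphi,\varphi)+6\pi\mu\|\varphi\|_2^2 .
\end{equation}
The term $\int Q_\ep\varphi\,\dv v$ in \eqref{key} vanishes for an incompressible fluid. For $v=u$ it is the integral of a product of two sequences that are merely bounded in $L^2$, and it is this term that decides whether Brinkman's law holds.

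\subsection{The pressure near the holes}

Let $\theta\in C_c^\infty((0,T)\times\T\times\{|y|>1\})$. Choose $L\ge2$ such that $\theta$ is supported in $\{1<|y|<L\}$, and take $\ep$ so small that $La<\ep/4$. We set
\[
\theta_\ep(t,x):=\theta\Big(t,x_k,\frac{x-x_k}a\Big)\quad\text{for }x\in A_k:=\{a<|x-x_k|<La\},
\]
and $\theta_\ep:=0$ elsewhere. The support of $\theta_\ep$ has measure $O(a^2)$, and by the convergence of Riemann sums
\begin{equation}\label{riem}
a^{-2}\iint\theta_\ep\to\iiint\theta\,dy\,dx\,dt .
\end{equation}
Let $b\in C^1([0,\infty))$, which may depend on $\ep$, satisfy
\begin{equation}\label{b}
|b(s)|+|sb'(s)|\le C,
\end{equation}
and put $f:=\theta_\ep b(\rho)$. By \eqref{ren},
\begin{equation}\label{f}
\partial_tf+\dv(fu)=F:=b(\rho)(\partial_t\theta_\ep+u\cdot\nabla\theta_\ep)-\theta_\ep\big(\rho b'(\rho)-b(\rho)\big)\dv u .
\end{equation}
In particular,
\begin{equation}\label{F0}
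\iint F=0 .
\end{equation}

\begin{lemma}\label{L:p}
There is a field $\psi$, vanishing in the holes and for $t$ outside the time support of $\theta$, such that
\begin{equation}\label{psi}
\|\psi\|_{L^\infty W^{1,p}}\le C_pa^{2/p}\quad(1<p<\infty),\qquad|\dv\psi-f|\le Ca^2,
\end{equation}
and
\begin{equation}\label{pid}
\frac1{am^2}\iint\theta_\ep\,b(\rho)\,(\rho^\gamma-1)=\frac1a\int_0^T\cA(u,\psi)\,dt+O\Big(\frac am\Big)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
For $z\in\R^3$ and $\ell>0$ define
\[
\Xi(z):=\frac z{4\pi|z|^3}\Big(\chi\Big(\frac{4|z|}\ep\Big)-\chi\Big(\frac{|z|}a\Big)\Big),\qquad
\sigma_\ell(z):=-\frac{\chi'(|z|/\ell)}{4\pi\ell|z|^2}.
\]
Then $\dv\Xi=\sigma_a-\sigma_{\ep/4}$, $\int_{\R^3}\sigma_\ell=1$ and $|\sigma_\ell|\le C\ell^{-3}$. The field $\Xi$ is supported in $\{a\le|z|\le\ep/2\}$, where $|\Xi|+|z||\nabla\Xi|\le C|z|^{-2}$. Let $c_k(t):=\int_{A_k}f$, so that $|c_k|\le Ca^3$, and let $\cB_k$ be the operator of Proposition~\ref{P}(b) on $A_k$. We define
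\[
\psi:=\sum_k\psi_k,\qquad\psi_k:=\cB_k\big(f-c_k\sigma_a(\cdot-x_k)\big)+c_k\,\Xi(\cdot-x_k).
\]
The $a^{-1}$ fields $\psi_k$ have essentially disjoint supports, and $\|\psi_k\|_{W^{1,p}}^p\le Ca^3$. Moreover,
\[
\dv\psi-f=-\sum_kc_k\sigma_{\ep/4}(\cdot-x_k)=O(a^3\ep^{-3})=O(a^2).
\]
This proves \eqref{psi}.

Next we estimate $\partial_t\psi$. Put $n_k(t):=\|\nabla u\|_{L^2(B(x_k,La))}+a^{3/2}$. By \eqref{poinc}, \eqref{b} and \eqref{f},
\[
\|F\|_{L^2(A_k)}+\|fu\|_{L^6(A_k)}\le Cn_k,\qquad|c_k'|=\Big|\int_{A_k}F\Big|\le Ca^{3/2}n_k ,
\]
and
\[
\partial_t\psi_k=-\cB_k\dv(fu)+\cB_k\big(F-c_k'\sigma_a(\cdot-x_k)\big)+c_k'\,\Xi(\cdot-x_k).
\]
The first two terms are supported in $\overline{A_k}$. Their $L^6$ norms are at most $Cn_k$, by Proposition~\ref{P}(b) and Sobolev's inequality. Since $\|\Xi\|_{L^p}\le Ca^{3/p-2}$ for $p>3/2$, we get
\[
\|\partial_t\psi_k\|_p\le Ca^{3/p-1/2}n_k\qquad(3/2<p\le6).
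\]
We have $\sum_kn_k^2\le C(1+\|\nabla u\|_2^2)$. Summing over $k$, with H\"older's inequality when $p<2$, we obtain
\begin{equation}\label{dtpsi}
\|\partial_t\psi\|_{L^2L^p}\le
\begin{cases}
Ca^{2/p},&3/2<p\le2,\\
Ca^{3/p-1/2},&2\le p\le6 .
\end{cases}
\end{equation}

For fixed $\ep$, both $\rho^\gamma$ and $\rho|u|^2$ are integrable to some power greater than one, and $V\in L^2(0,T;L^{6/5})$. By mollification in time and density, $\psi$ is therefore an admissible test function in the momentum equation. Since $\int\dv\psi=0$, we find
\[
m^{-2}\iint(\rho^\gamma-1)\dv\psi=\int_0^T\cA(u,\psi)\,dt-\iint\rho u\otimes u:\nabla\psi-\iint\rho u\cdot\partial_t\psi .
\]
By \eqref{ue2} and \eqref{psi}, replacing $\dv\psi$ by $f$ on the left produces an error $O(a^2/m)$. By \eqref{conv}, \eqref{H2} and \eqref{psi}, the convective term is $O(a^{4/3})+o(a)$.

The last term is bounded by $C\|\rho\,\partial_t\psi\|_{L^2L^{6/5}}$, and it remains to show that this is $o(a)$. If $\gamma>3$, we choose $p\in(3/2,2)$ with $1/p+1/\gamma\le5/6$, and \eqref{dtpsi} gives the bound $Ca^{2/p}=o(a)$. If $\gamma\le3$, we use \eqref{dtpsi} with $p=5/3$ for $[\rho]_\ess$, and with $1/p=5/6-1/\gamma$ for $[\rho]_\res$. Together with \eqref{ue2} and \eqref{H2}, this gives the bound
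\[
Ca^{6/5}+Cm^{2/\gamma}a^{2-3/\gamma}=O(a^{6/5})+o(a^{5/3-1/\gamma})=o(a).
\]
Division by $a$ yields \eqref{pid}.
\end{proof}

\subsection{Convergence as $\ep\to0$ below the threshold}

In this subsection and the next we assume the hypotheses of Theorem~\ref{T}(i); in particular $m^2=o(a)$. By \eqref{ue1}, $\rho\to1$ in $L^\infty(0,T;L^{\min\{2,\gamma\}})$. Along a subsequence,
\[
u\weak U\ \text{ in }L^2(0,T;H^1),\qquad V\overset{*}{\weak}U\ \text{ in }L^\infty(0,T;L^{p_0}),\qquad
\sqrt\rho\,u\overset{*}{\weak}U\ \text{ in }L^\infty(0,T;L^2).
\]
The continuity equation gives $\dv U=0$.

\begin{lemma}\label{L:Q}
For every $\varphi\in C^\infty([0,T]\times\T)^3$ we have $\iint Q_\ep\varphi\,\dv u\to0$.
\end{lemma}

\begin{proof}
Let $\theta(t,x,y)=\zeta(t,y)\,q_{\varphi(t,x)}(y)$, where $\zeta\in C_c^\infty((0,T)\times\{|y|>1\})$ and $0\le\zeta\le1$. The function $q_\xi$ is square integrable on $\{|y|>1\}$. Hence $\limsup_{\ep\to0}\|Q_\ep\varphi-a^{-1}\theta_\ep\|_{L^2L^2}$ can be made arbitrarily small by the choice of $\zeta$. It therefore suffices to prove that $a^{-1}\iint\theta_\ep\dv u\to0$.

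Choose $b$ concave, nondecreasing and of class $C^1$, with $b(s)=s-1$ on $[0,2]$ and $b$ constant on $[3,\infty)$. Then
\[
b(s)^2\le b(s)(s^\gamma-1),\qquad|sb'(s)-b(s)-1|\le C|b(s)| .
\]
We apply Lemma~\ref{L:p} with a weight $\tilde\theta\ge0$ that equals $1$ on the support of $\theta$. By \eqref{psi} with $p=2$, the first term on the right of \eqref{pid} is bounded. Multiplying \eqref{pid} by $m^2/a$, we obtain
\[
a^{-2}\iint_{\operatorname{supp}\theta_\ep}b(\rho)^2\le C\Big(\frac{m^2}a+m\Big)\to0 .
\]
On the other hand, \eqref{F0} can be written as
\[
\iint\theta_\ep\dv u=\iint b(\rho)(\partial_t\theta_\ep+u\cdot\nabla\theta_\ep)-\iint\theta_\ep\big(\rho b'(\rho)-b(\rho)-1\big)\dv u .
\]
By \eqref{poinc}, $\|u\cdot\nabla\theta_\ep\|_{L^2L^2}\le C$. The right-hand side is thus bounded by
\[
Ca^2+C\|b(\rho)\|_{L^2(\operatorname{supp}\theta_\ep)}=o(a).\qedhere
\]
\end{proof}

Combining Lemma~\ref{L:Q} with \eqref{key}, we have
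\begin{equation}\label{visc}
\int_0^T\cA(u,R_\ep\varphi)\,dt\to\int_0^T\cA(U,\varphi)\,dt+6\pi\mu\iint U\cdot\varphi .
\end{equation}

For $\varphi$ independent of time, the momentum equation gives
\begin{equation}\label{mom}
\frac{d}{dt}\int V\cdot R_\ep\varphi=\int\rho u\otimes u:\nabla R_\ep\varphi-\cA(u,R_\ep\varphi)+m^{-2}\int(\rho^\gamma-1)\dv R_\ep\varphi .
\end{equation}
By \eqref{ue1}, \eqref{g} and Lemma~\ref{L:R}(a), the first two terms on the right add up to a function bounded in $L^2(0,T)$ plus a function that tends to zero in $L^1(0,T)$. Furthermore, $\int V\cdot(R_\ep\varphi-\varphi)\to0$ uniformly in time. If $\dv\varphi=0$, the last term of \eqref{mom} vanishes, and the Arzel\`a--Ascoli theorem shows that
\begin{equation}\label{sol}
\int V\cdot\varphi\to\int U\cdot\varphi\quad\text{in }C([0,T]).
\end{equation}
In particular $U\in C_w([0,T];L^2)$ and $U(0)=H[U_0]$.

Now let $\varphi\in C_c^\infty([0,T)\times\T)^3$ be divergence-free, and test the momentum equation with $R_\ep\varphi$. In view of \eqref{g} and \eqref{visc}, we obtain the identity in Definition~\ref{D2} once we have shown that
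\begin{equation}\label{goal}
\iint V\otimes u:\nabla\varphi\to\iint U\otimes U:\nabla\varphi .
\end{equation}
This is done in the next subsection.

It remains to consider the energy inequality. For smooth $\varphi$ supported in $(0,\tau)\times\T$, we integrate
\[
\cA(u,u)\ge2\cA(u,R_\ep\varphi)-\cA(R_\ep\varphi,R_\ep\varphi)
\]
over $(0,\tau)$ and use \eqref{cap} and \eqref{visc}. Letting then $\varphi\to U$ in $L^2(0,\tau;H^1)$, we get
\[
\liminf_{\ep\to0}\int_0^\tau\cA(u,u)\,dt\ge\mu\int_0^\tau\big(\|\nabla U\|_2^2+6\pi\|U\|_2^2\big)\,dt .
\]
Together with \eqref{EI} and the weak convergence of $\sqrt\rho\,u$, this proves the last assertion of Theorem~\ref{T}(i).

\subsection{Convergence of the convective part of the momentum equation}

We prove \eqref{goal} by the method of \cite{LM,FN,SW}. The holes require one modification: eigenfunctions are not admissible test functions, and $R_\ep$ has to be applied to them.

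\subsubsection{Reduction to finitely many modes}

Let $P_N$ be the projection onto the Fourier modes of length at most $N$. Since $p_0>6/5$, there is a $\delta>0$ such that $H^{1-\delta}\subset L^{p_0'}$, and hence $L^{p_0}\subset H^{\delta-1}$. It follows that
\[
\|u-P_Nu\|_{L^2L^{p_0'}}+\|V-P_NV\|_{L^\infty H^{-1}}\le CN^{-\delta}.
\]
For fixed $N$, the difference $P_Nu-P_NV=P_N((1-\rho)u)$ tends to zero in $L^2(0,T;C^1)$. Consequently,
\[
\limsup_{\ep\to0}\Big|\iint(V\otimes u-P_NV\otimes P_NV):\nabla\varphi\Big|\le CN^{-\delta}.
\]
Write $P_NV=H[P_NV]+\nabla\Phi$, with $\int\Phi=0$. By \eqref{sol}, $H[P_NV]\to P_NU$ uniformly, while $\nabla\Phi$ is bounded and tends to zero weakly. Since $P_NU\to U$ in $L^2L^2$ as $N\to\infty$, \eqref{goal} will follow if, for each fixed $N$,
\begin{equation}\label{goal2}
\iint\nabla\Phi\otimes\nabla\Phi:\nabla\varphi\to0 .
\end{equation}

\subsubsection{Acoustic equation}

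Let $\zeta_n$ be a real orthonormal basis of the functions of mean zero in the range of $P_N$, with $-\Delta\zeta_n=\Lambda_n\zeta_n$. Set
\[
s:=\frac{\rho-1}m,\qquad s_N:=\sum_n\Big(\int s\,\zeta_n\Big)\zeta_n,\qquad
\widetilde\Phi:=\sum_n\frac1{\Lambda_n}\Big(\int V\cdot R_\ep\nabla\zeta_n\Big)\zeta_n .
\]
The potential $\Phi$ is given by the last formula with $R_\ep$ omitted. Hence $\widetilde\Phi-\Phi\to0$ in $L^\infty(0,T;C^2)$. By \eqref{ue1}, $s_N$ and $\widetilde\Phi$ are bounded in that space. The continuity equation gives $m\,\partial_ts_N+\Delta\Phi=0$.

We multiply \eqref{mom} by $m$ and take $\varphi=\nabla\zeta_n$. We have
\[
\frac{\rho^\gamma-1}m=\gamma s+(\gamma-1)\frac{h(\rho|1)}m,
\]
and the last term is $O(m)$ in $L^\infty L^1$. By \eqref{ue1}, also $\int_{\{d\le2a\}}|s|\le C(a+m)$. Using Lemma~\ref{L:R}(b), we arrive at the acoustic system
\begin{equation}\label{ac}
m\,\partial_ts_N+\Delta\widetilde\Phi=o(1),\qquad m\,\partial_t\widetilde\Phi+\gamma s_N=o(1)\qquad\text{in }L^1(0,T;C^1).
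\end{equation}

\subsubsection{Weak limit in the convective term}

It follows from \eqref{ac} that
\[
\dv(\nabla\widetilde\Phi\otimes\nabla\widetilde\Phi)
=-m\,\partial_t(s_N\nabla\widetilde\Phi)+\tfrac12\nabla\big(|\nabla\widetilde\Phi|^2-\gamma s_N^2\big)+o(1)\quad\text{in }L^1((0,T)\times\T).
\]
When this is tested with the divergence-free field $\varphi$, the gradient drops out and the time derivative contributes $O(m)$. This proves \eqref{goal2}, and completes the proof of Theorem~\ref{T}(i).

\subsection{Failure of Brinkman's law above the threshold}

We now assume the hypotheses of Theorem~\ref{T}(ii), so that $a/m^2\le C$, and we suppose that $(\rho,u)\to(r,U)$ in the sense of distributions. By \eqref{ue1} and the continuity equation, $u\weak U$ in $L^2(0,T;H^1)$ and $\rho\to r$ in $C([0,T];H^{-1})$. Hence $V\overset{*}{\weak}rU$ in $L^\infty(0,T;L^{p_0})$.

We shall show that $\kappa\ge6\pi\mu$ forces the flow near the holes to be the Stokes flow. The pressure is then the Stokes pressure. But the pressure is a function of the density, which the Stokes flow transports, and this is impossible.

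\subsubsection{The relative energy}

This step is a relative energy argument in the spirit of \cite{FJN}. Put
\[
\cE_\ep:=\cE(\rho,u|r,U),\qquad E:=\cE(r,U|1,0),\qquad D(\tau):=\int_0^\tau\big(\cA(U,U)+\kappa\|U\|_2^2\big)\,dt .
\]
In both cases (I) and (C), $E$ is independent of $\ep$, and the smooth solution satisfies $E(\tau)+D(\tau)=E(0)$. In this step $o(1)$ denotes functions of $\tau$ that tend to zero weakly-$*$ in $L^\infty(0,T)$.

The difference $E_\ep-\cE_\ep$ is an affine functional of $(\rho,V)$ that does not depend on $\ep$. Hence $E_\ep=E+\cE_\ep+o(1)$. By \eqref{wp}, $E_\ep(0)\to E(0)$ and $V(0)\to r(0)U(0)$ in $L^1$. Therefore \eqref{EI} gives
\begin{equation}\label{r1}
\cE_\ep(\tau)+\int_0^\tau\cA(u,u)\,dt\le D(\tau)+o(1).
\end{equation}

We first prove the lower bound on $\kappa$, which is the estimate of Cioranescu and Murat \cite{CM}. Repeat the construction of Lemma~\ref{L:R} with $Z$ replaced by $\chi(4d/\ep)\min\{1,a/d\}\,\xi$ and with $Q_\ep=0$. The new $Z$ is harmonic for $a<d<\ep/4$, and the integral of $G$ over a cube is $4\pi\ep^3\xi$. We obtain fields $R_\ep'\varphi\weak\varphi$ in $H^1$, vanishing in the holes, such that
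\[
\int\nabla R_\ep'\varphi:\nabla v=\int\nabla\varphi:\nabla v+4\pi\int\varphi\cdot v+O(\ep)\|v\|_{H^1}.
\]
Expanding $\|\nabla(u-R_\ep'U)\|_2^2\ge0$, and using weak lower semicontinuity for the term with $\dv u$, we find
\[
\liminf_{\ep\to0}\int_0^\tau\cA(u,u)\,dt\ge\int_0^\tau\big(\cA(U,U)+4\pi\mu\|U\|_2^2\big)\,dt .
\]
Comparison with \eqref{r1} shows that $\kappa\ge4\pi\mu$.

From now on we assume, for a contradiction, that $\kappa\ge6\pi\mu$. Testing the momentum equation with $R_\ep U$ gives
\[
\int_0^\tau\cA(u,R_\ep U)\,dt=-\Big[\int V\cdot R_\ep U\Big]_0^\tau
+\int_0^\tau\!\!\int\big(V\cdot R_\ep\partial_tU+\rho u\otimes u:\nabla R_\ep U+m^{-2}\rho^\gamma\dv R_\ep U\big).
\]
By \eqref{g}, we may replace $\nabla R_\ep U$ by $\nabla U$ in the convective term. We then write
\[
\rho u\otimes u=\rho(u-U)\otimes(u-U)+V\otimes U+U\otimes V-\rho\,U\otimes U .
\]
In case (I) the pressure term vanishes. In case (C) we write
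\[
\rho^\gamma=r^\gamma+\gamma r^{\gamma-1}(\rho-r)+(\gamma-1)h(\rho|r),
\]
and recall that $\dv R_\ep U$ is bounded and converges to $\dv U$ in $L^p$ for every $p<\infty$. The terms containing $\rho(u-U)\otimes(u-U)$ and $h(\rho|r)$ are bounded by $C\int_0^\tau\cE_\ep\,dt$. The others converge to
\[
-\Big[\int r|U|^2\Big]_0^\tau+\int_0^\tau\!\!\int\big(rU\cdot\partial_tU+rU\otimes U:\nabla U+\Pi\dv U\big),
\]
which equals $D(\tau)$, as we see by testing \eqref{B} with $U$. Thus
\begin{equation}\label{r2}
\int_0^\tau\cA(u,R_\ep U)\,dt\ge D(\tau)-C\int_0^\tau\cE_\ep\,dt+o(1).
\end{equation}
Since $\kappa\ge6\pi\mu$, \eqref{cap} gives $\int_0^\tau\cA(R_\ep U,R_\ep U)\,dt\le D(\tau)+o(1)$. Combining this with \eqref{r1} and \eqref{r2}, we find that $v_\ep:=u-R_\ep U$ satisfies
\[
\cE_\ep(\tau)+\int_0^\tau\cA(v_\ep,v_\ep)\,dt\le C\int_0^\tau\cE_\ep\,dt+o(1).
\]
We pass to weak-$*$ limits along a subsequence and apply Gronwall's lemma. Both terms on the left have limit zero. As the second is nondecreasing in $\tau$, we conclude that
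\begin{equation}\label{strong}
\nabla v_\ep\to0\quad\text{in }L^2((0,\tau)\times\T)\quad\text{for every }\tau<T .
\end{equation}

\subsubsection{Identification of the pressure near the holes}

Define
\[
\pi_\ep:=\frac a{m^2}(\rho^\gamma-1),\qquad\hat q(t,x,y):=\mu\,q_{U(t,x)}(y),
\]
and let $\hat q_\ep(t,x):=\hat q(t,x_k,(x-x_k)/a)$ for $x\in A_k$. Take $\theta$, $b$ and $\psi$ as in Lemma~\ref{L:p}.

By \eqref{psi} and \eqref{strong}, $\int_0^T\cA(v_\ep,\psi)\,dt=o(a)$. We next use \eqref{key} with $\varphi=U$ and $v=\psi$. By \eqref{psi}, the first two terms on its right-hand side are $O(a^{4/3})$, and the remainder is $O(\ep a)$. By \eqref{psi} and Lemma~\ref{L:R}(c),
\[
\mu\int Q_\ep U\,\dv\psi=a^{-1}\int\theta_\ep\,b(\rho)\,\hat q_\ep+O(a^2).
\]
Since $a/m\le Ca^{1/2}$, the identity \eqref{pid} becomes
\begin{equation}\label{mono}
a^{-2}\iint\theta_\ep\,b(\rho)\,(\pi_\ep-\hat q_\ep)\to0 .
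\end{equation}

We use \eqref{mono} twice. First we take $b(\rho)=\arctan\pi_\ep$. This satisfies \eqref{b}, because $\rho\,\partial_\rho\pi_\ep=\gamma(\pi_\ep+a/m^2)$ and $a/m^2\le C$. Then we take $b=1$, with $\theta$ replaced by $\theta\arctan\hat q$. Subtracting the two results gives
\[
a^{-2}\iint\theta_\ep\,(\arctan\pi_\ep-\arctan\hat q_\ep)(\pi_\ep-\hat q_\ep)\to0 .
\]
The function $\arctan$ is increasing and $1$-Lipschitz. Hence, for every $\theta\ge0$,
\begin{equation}\label{press}
a^{-2}\iint\theta_\ep\,|\arctan\pi_\ep-\arctan\hat q_\ep|^2\to0 .
\end{equation}

\subsubsection{The contradiction}

Let $\theta$ be arbitrary again, and let $b(\rho)=\arctan\pi_\ep$. We divide \eqref{F0} by $a$. The term containing $\partial_t\theta_\ep$ is $O(a)$. The term containing $\dv u$ is bounded by $C\|\dv u\|_{L^2(\operatorname{supp}\theta_\ep)}$. This tends to zero by \eqref{strong}, because $\dv R_\ep U$ is bounded and $\operatorname{supp}\theta_\ep$ has measure $O(a^2)$. We are left with
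\[
a^{-2}\iint\arctan\pi_\ep\ u\cdot(\nabla_y\theta)_\ep\to0 .
\]
By \eqref{poinc} and \eqref{strong}, $a^{-2}\iint_{\operatorname{supp}\theta_\ep}|v_\ep|^2\to0$. By Lemma~\ref{L:R}(c), we may therefore replace $u$ by $w_{U(t,x_k)}(y)$. By \eqref{press}, we may replace $\pi_\ep$ by $\hat q_\ep$. Then \eqref{riem} yields
\[
\iiint\arctan\big(\mu\,q_{U(t,x)}(y)\big)\,w_{U(t,x)}(y)\cdot\nabla_y\theta\,dy\,dx\,dt=0
\]
for all $\theta$. Since $\dv w_\xi=0$, this means that
\[
w_\xi\cdot\nabla q_\xi=0\quad\text{in }\{|y|>1\}
\]
for every value $\xi$ taken by $U$. However, if $\xi\ne0$ and $y=\ell\,\xi/|\xi|$ with $\ell>1$, then
\[
w_\xi\cdot\nabla q_\xi=\frac{3|\xi|^2}{\ell^3}\Big(1-\frac3{2\ell}+\frac1{2\ell^3}\Big)
=\frac{3|\xi|^2(\ell-1)^2(2\ell+1)}{2\ell^6}>0 .
\]
Hence $U\equiv0$, contrary to our hypothesis. Therefore $\kappa<6\pi\mu$, and the proof of Theorem~\ref{T} is complete. \qed

\section{Concluding remarks}\label{sec3}

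We have shown that the validity of Brinkman's law for a compressible fluid is decided by the ratio of the squared Mach number to the radius of the holes. The law holds for large ill-prepared data when this ratio tends to zero. It fails for smooth, well-prepared data when the ratio stays away from zero, and in particular at fixed Mach number.

We have not identified the law that replaces it. Theorem~\ref{T}(ii) shows that a linear friction law for smooth limits, if there is one, has its coefficient in $[4\pi\mu,6\pi\mu)$. At fixed Mach number one candidate is the capacity of the ball for the Lam\'e operator $\mu\Delta+\lambda\nabla\dv$. This would be correct if the pressure were negligible at the scale of the holes. To prove it one would have to exclude the trapping of highly compressed fluid in front of the obstacles, which we have not done.

The second condition in \eqref{H} is used only to control the inertia of the residual part of the density near the holes. We do not know whether the threshold $\ep^{3/2}$ remains sharp for $\gamma\le3$. For $3/2<\gamma<3$, Theorem~\ref{T}(i) gives Brinkman's law when $m=o(\ep^{3-\gamma/2})$. Finally, we have treated only periodically placed balls in a periodic box. Other shapes, outer walls and random configurations are not considered here.

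\begin{thebibliography}{99}

\bibitem{A} G. Allaire, Homogenization of the Navier--Stokes equations in open sets perforated with tiny holes, I and II, \emph{Arch. Rational Mech. Anal.} 113 (1990).

\bibitem{BLMO} P. Bella, F. Lemming, R. Marziani and F. Oschmann, Brinkman's law as $\Gamma$-limit of compressible low Mach Navier--Stokes equations and application to randomly perforated domains, preprint (2025).

\bibitem{BO} P. Bella and F. Oschmann, Homogenization and low Mach number limit of compressible Navier--Stokes equations in critically perforated domains, \emph{J. Math. Fluid Mech.} 24 (2022), 79.

\bibitem{CM} D. Cioranescu and F. Murat, Un terme \'etrange venu d'ailleurs, in \emph{Nonlinear Partial Differential Equations and Their Applications, Coll\`ege de France Seminar II}, Pitman, 1982.

\bibitem{DFL} L. Diening, E. Feireisl and Y. Lu, The inverse of the divergence operator on perforated domains with applications to homogenization problems for the compressible Navier--Stokes system, \emph{ESAIM Control Optim. Calc. Var.} 23 (2017).

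\bibitem{FJN} E. Feireisl, B. J. Jin and A. Novotn\'y, Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier--Stokes system, \emph{J. Math. Fluid Mech.} 14 (2012).

\bibitem{FL} E. Feireisl and Y. Lu, Homogenization of stationary Navier--Stokes equations in domains with tiny holes, \emph{J. Math. Fluid Mech.} 17 (2015).

\bibitem{FNN} E. Feireisl, Y. Namlyeyeva and \v S. Ne\v casov\'a, Homogenization of the evolutionary Navier--Stokes system, \emph{Manuscripta Math.} 149 (2016).

\bibitem{FN} E. Feireisl and A. Novotn\'y, \emph{Singular Limits in Thermodynamics of Viscous Fluids}, Birkh\"auser, 2009.

\bibitem{FNP} E. Feireisl, A. Novotn\'y and H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations, \emph{J. Math. Fluid Mech.} 3 (2001).

\bibitem{FP} E. Feireisl and H. Petzeltov\'a, On integrability up to the boundary of the weak solutions of the Navier--Stokes equations of compressible flow, \emph{Comm. Partial Differential Equations} 25 (2000).

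\bibitem{HKS} R. M. H\"ofer, K. Kowalczyk and S. Schwarzacher, Darcy's law as low Mach and homogenization limit of a compressible fluid in perforated domains, \emph{Math. Models Methods Appl. Sci.} 31 (2021).

\bibitem{HNO} R. M. H\"ofer, \v S. Ne\v casov\'a and F. Oschmann, Quantitative homogenization of the compressible Navier--Stokes equations towards Darcy's law, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, published online (2025).

\bibitem{L} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models}, Oxford University Press, 1998.

\bibitem{LM} P.-L. Lions and N. Masmoudi, Incompressible limit for a viscous compressible fluid, \emph{J. Math. Pures Appl.} 77 (1998).

\bibitem{LS} Y. Lu and S. Schwarzacher, Homogenization of the compressible Navier--Stokes equations in domains with very tiny holes, \emph{J. Differential Equations} 265 (2018).

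\bibitem{M} N. Masmoudi, Homogenization of the compressible Navier--Stokes equations in a porous medium, \emph{ESAIM Control Optim. Calc. Var.} 8 (2002).

\bibitem{SW} E. S\"uli and A. Wr\'oblewska-Kami\'nska, The incompressible limit of compressible finitely extensible nonlinear bead-spring chain models for dilute polymeric fluids, arXiv preprint (2019).

\end{thebibliography}

\end{document}
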